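\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\bh}{\hat\beta}
\newcommand{\ep}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\begin{document}

\title{Convergence of Short Distance Expansions\\ in the Sine-Gordon Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

We prove that the short distance expansion of the product of two fields $\exp(i\alpha\Phi)$ in the sine-Gordon theory converges at almost every coupling in the attractive regime, $\bh^2<1$. Each order of conformal perturbation theory, defined by analytic continuation, is written as an absolutely convergent sum of squares divided by linear denominators. These denominators come arbitrarily close to zero. We control them under an explicit arithmetic condition and show that the structure functions of exponential fields, and of all their descendants, have a nonzero radius of convergence. We also show that the full two-point function is an absolutely convergent series in powers of the distance and of its logarithm, uniformly in the volume. The series of Konik and LeClair is identified as an exact subseries of this expansion.

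\section{Introduction}

A massive two-dimensional field theory can often be presented as a relevant perturbation of a conformal one. Its correlators at small separation are then described by an operator product expansion, whose structure functions are power series in the coupling and whose expectation values carry the non-analytic dependence \cite{alz,gm}. For the sine-Gordon theory exact expressions for the expectation values have been proposed \cite{lz,fflzz,jms}. Much less is known about the power series.

Konik and LeClair \cite{kl} studied these series for the correlators
\begin{equation}
G(\alpha,\alpha')=\langle e^{i\alpha\Phi(r)}e^{i\alpha'\Phi(0)}\rangle
\end{equation}
with $(\alpha,\alpha')=(\alpha,-\alpha)$ and $(\bh/2,\bh/2)$, where $\bh=\beta/\sqrt{4\pi}$. They expressed each order as a Coulomb gas integral over the plane and defined it by analytic continuation, following Dotsenko \cite{dot}. They evaluated the first correlator through second order and the second through third order. They left open what the continued expressions mean where the integrals diverge, in particular for $\bh^2<1$. Fateev, Fradkin, Lukyanov, Zamolodchikov and Zamolodchikov \cite{fflzz} later considered the series for all the structure functions and stated the expectation that they converge for every complex value of the coupling.

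At the free fermion point, $\bh=1$, the correlators are Painlev\'e III tau functions \cite{ble,bmw}. There an explicit series is available to all orders \cite{gil}, and convergence of such a series is proved in \cite{ilt} for Painlev\'e III$_3$. Away from this point the rigorous results are of a different kind. For $\bh^2<1$ the expansion in the coupling converges in a finite volume \cite{fro}, but its coefficients grow with the volume. The singular terms in products of derivative fields are obtained in \cite{kvw}, and vertex operators are constructed in \cite{gp} for the theory with an added mass term. Convergence of the operator product expansion is known in conformal theories \cite{prer} and at fixed loop order in $\phi^4$ theory \cite{hk}. None of these results bounds the continued integrals at large order, and we know of no such bound for $\bh\ne1$.

The obstruction is a small denominator problem. Two fields are in resonance when their dimensions differ by a multiple of $2-\bh^2$. Near resonances occur at every irrational $\bh^2$, and a term of order $n$ contains up to $n$ of the corresponding denominators.

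In this paper we take $0<\bh^2<1$ and establish three results.
\begin{enumerate}
\item[(I)] Every order of the expansion is given by an explicit, absolutely convergent sum (Section 3).
\item[(II)] Under an arithmetic condition, the coefficient of order $n$ is bounded by $C^n$ (Section 4). The two series of \cite{kl}, with $|\alpha|<1$, therefore converge whenever $\bh^2$ is irrational and not a Liouville number. The general series of \cite{fflzz} converge for almost all values of the parameters in the range (\ref{range}) below.
\item[(III)] The full correlator equals an absolutely convergent series in monomials $r^\nu\log^b r$ (Section 5). This also holds at every rational $\bh^2<1$. At irrational $\bh^2$, the terms whose exponent is a multiple of $2-\bh^2$ are exactly those of \cite{kl}.
\end{enumerate}
We obtain a nonzero radius of convergence. We do not prove that it is infinite, and we do not treat $\bh^2\ge1$.

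The proofs rest on two estimates. The first is a sum rule for chiral vertex operators, which bounds the sum over intermediate states independently of their energy. It is a generalised commutation relation of the kind used in \cite{lw,zf}, and the boundedness of these operators after smearing is shown in \cite{reh}. The second estimate shows that small denominators are rare along every sequence of charges. The idea of counting them is Siegel's \cite{sie}. Here the denominators depend quadratically on a fluctuating charge, and the count requires a different argument.

\section{Overview of the Perturbative Expansion}

We normalise the free field by $\langle\Phi(z)\Phi(0)\rangle=-\log|z|^2$ and perturb it by the weight $\exp(2\mu\int d^2w\,{:}\cos\bh\Phi{:})$, where $d^2w$ is the area element. In the conventions of \cite{kl}, $\mu=-\lambda/\pi$. We write
\begin{equation}
g=\bh^2,\qquad y=2-g,
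\end{equation}
and assume throughout that the parameters are real, with
\begin{equation}\label{range}
0<g<1,\qquad |\alpha|<1,\qquad |\alpha'|<1/\bh .
\end{equation}
The letter $C$ denotes constants that do not depend on the order or on the volume.

The Coulomb gas weight of the two sources and $n$ charges $\ep_i\bh$, $\ep_i=\pm1$, is
\begin{equation}
F_\ep(w;r)=r^{2\alpha\alpha'}\prod_{i=1}^n|w_i|^{2\alpha'\bh\ep_i}|w_i-r|^{2\alpha\bh\ep_i}\prod_{i<j}|w_i-w_j|^{2g\ep_i\ep_j}.
\end{equation}
Let $a\in\alpha+\alpha'+\bh\mathbb Z$. The structure function of $e^{ia\Phi(0)}$ in the product of the sources is the series
\begin{equation}\label{series}
{\cal C}_a(r)=r^{a^2-\alpha^2-\alpha'^2}\sum_{n\ge0}c_n\,(\mu r^y)^n .
\end{equation}
Here $c_n$ is the value at $s=0$ of the analytic continuation, from large $\re s$, of
\begin{equation}\label{cn}
c_n(s)=\frac1{n!}\sum_\ep\int\prod_{i=1}^n\frac{d^2w_i}{\max(1,|w_i|)^{s}}\;F_\ep(w;1),
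\end{equation}
and the signs are constrained by $\alpha+\alpha'+\bh\sum\ep_i=a$. In Appendix D we show that this agrees with continuation in the exponents of $F_\ep$, the prescription of \cite{dot,kl}. The series of \cite{kl} are those with $a=0$.

The structure functions of descendants come from the Taylor expansion about the origin of the normal ordered product of all the vertex operators. Up to a numerical factor and a power of $r$, the one belonging to $\prod\partial^{m_i}\Phi\prod\bar\partial^{m'_j}\Phi\,e^{ia\Phi}$ is obtained by inserting in (\ref{cn}) the monomial
\begin{equation}\label{desc}
\prod_iU_{m_i}\prod_j\bar U_{m'_j},\qquad U_m=\alpha+\bh\sum_{i=1}^n\ep_iw_i^m .
\end{equation}

When $\alpha+\alpha'\in\bh\mathbb Z$ and $\mu>0$ we also consider the full correlator, with the interaction confined to a disc of radius $L$:
\begin{equation}\label{GL}
G_L(r)=\frac1{Z_L}\sum_{n\ge0}\frac{\mu^n}{n!}\sum_\ep\int_{|w_i|<L}\prod_i d^2w_i\;F_\ep(w;r).
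\end{equation}
The signs are now constrained by total neutrality. The partition function $Z_L$ is the same sum without the sources, and it is finite for $g<1$ \cite{fro}.

Let $\dist(x)$ be the distance from $x$ to the nearest integer. Our arithmetic condition is that, for some $0<c\le1$ and $0<\tau<1/6$,
\begin{equation}\label{dio}
\dist(Ng+la\bh)\ge c\,e^{-N^\tau}\qquad\text{for all integers } N\ge1,\ |l|\le N .
\end{equation}
For $a=0$ this involves only $g$. It then holds for every irrational that is not a Liouville number, so it fails only on a set of Hausdorff dimension zero. Given such a $g$, it holds for almost every $a$ by the Borel--Cantelli lemma, because $\sum_NNe^{-N^\tau}<\infty$. For almost every $\alpha+\alpha'$ it therefore holds in each of the countably many channels $a$.

\section{Evaluation of Terms of the Perturbative Series}

We order the charges by their distance from the origin. If $p$ of the $w_i$ lie inside the unit circle, the charges in this order are
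\begin{equation}\label{order}
(q_0,q_1,\dots,q_{n+1})=(\alpha',\ep_1\bh,\dots,\ep_p\bh,\alpha,\ep_{p+1}\bh,\dots,\ep_n\bh).
\end{equation}
Put $Q_i=q_0+\dots+q_i$. For $k=(k_1,\dots,k_n)$ with integers $k_i\ge0$, define $B(k)$ by
\begin{equation}\label{B}
\prod_{1\le i<j\le n+1}(1-x_ix_{i+1}\cdots x_{j-1})^{q_iq_j}=\sum_kB(k)\,x_1^{k_1}\cdots x_n^{k_n}.
\end{equation}
Each $B(k)$ is a finite sum of products of binomial coefficients. Finally let
\begin{equation}\label{D}
D_i=\begin{cases}2k_i+Q_i^2-\alpha'^2+iy,&1\le i\le p,\\ 2k_i+Q_i^2-a^2-(n+1-i)y,&p<i\le n.\end{cases}
\end{equation}

\medskip\noindent{\bf Result I.} {\it Assume (\ref{range}), and suppose that $Ng+la\bh\notin\mathbb Z$ for all $N\ge1$ and $|l|\le N$. Then
\begin{equation}\label{main}
c_n=(2\pi)^n\sum_\ep\sum_{p=0}^n\sum_k\frac{B(k)^2}{D_1D_2\cdots D_n},
\end{equation}
and the sum converges absolutely.}
\medskip

We first bound the numerators and then carry out the integrations.

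\subsection{The Numerators}

Take the chiral Fock space with $[J_m,J_{m'}]=m\delta_{m+m',0}$, $J_m^\dagger=J_{-m}$, and $J_m|0\rangle=0$ for $m>0$. Let $P_k$ project onto level $k$. Define
\begin{equation}
Y_q(z)=\Gamma^-_q(z)\Gamma^+_q(z),\qquad
\Gamma^\mp_q(z)=\exp\Big(\pm q\sum_{m\ge1}\frac{J_{\mp m}z^{\pm m}}{m}\Big).
\end{equation}
Then $\Gamma^+_q(z)\Gamma^-_{q'}(w)=(1-w/z)^{qq'}\Gamma^-_{q'}(w)\Gamma^+_q(z)$. Write $Y_q=Y_q(1)$ and
\begin{equation}
\xi_k=P_{k_m}Y_{q_m}\cdots P_{k_1}Y_{q_1}|0\rangle,\qquad k=(k_1,\dots,k_m).
\end{equation}
For $|z_1|<\dots<|z_m|$ and $x_i=z_i/z_{i+1}$ we have
\begin{equation}\label{chain}
Y_{q_m}(z_m)\cdots Y_{q_1}(z_1)|0\rangle=\sum_k x_1^{k_1}\cdots x_{m-1}^{k_{m-1}}z_m^{k_m}\,\xi_k .
\end{equation}
The left side of (\ref{B}) is the vacuum component of (\ref{chain}) with $m=n+1$. Hence $B(k)=\langle0|Y_{q_{n+1}}\xi_k\rangle$.

In Appendix A we prove the following two bounds. They hold for $q\in\{\pm\bh,\alpha\}$, for $\xi$ of any fixed level, for all real $\kappa$ and for all $M\ge1$:
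\begin{equation}\label{key}
\|P_kY_q\xi\|\le\|\xi\|,\qquad
\sum_{k\ge0}\frac{\|P_kY_q\xi\|^2}{M+|k-\kappa|}\le KM^{q^2-1}\|\xi\|^2 .
\end{equation}
The constant $K$ depends neither on $\kappa$ nor on the level of $\xi$. The first bound gives $|B(k)|\le\|\xi_k\|$. Applying the second, with $M=1$, to the sums over $k_m,k_{m-1},\dots,k_1$ in turn gives
\begin{equation}\label{chainbound}
\sum_k\frac{\|\xi_k\|^2}{\prod_{i=1}^m(1+|k_i-\kappa_i|)}\le K^m\qquad\text{for all real }\kappa_1,\dots,\kappa_m .
\end{equation}

\subsection{Evaluation of $c_n$}

Radial ordering cancels the factor $1/n!$ in (\ref{cn}). Let $z_i$ be the position of $q_i$, so that $z_0=0$ and $z_{p+1}=1$. Since $2q_iQ_{i-1}=Q_i^2-Q_{i-1}^2-q_i^2$,
\begin{equation}\label{factor}
\prod_{i<j}|z_i-z_j|^{2q_iq_j}=|z_1|^{-\alpha'^2}|z_{n+1}|^{Q_{n+1}^2}\prod_{i=1}^{n+1}|z_i|^{-q_i^2}\prod_{i=1}^n|x_i|^{Q_i^2}\;\Big|\sum_kB(k)x^k\Big|^2 .
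\end{equation}
The phases of the $x_i$ are independent integration variables. By Parseval's identity, integrating over them replaces the last factor by $(2\pi)^n\sum_kB(k)^2\prod|x_i|^{2k_i}$.

For each integrated charge, the area element and the factor $|z_i|^{-g}$ combine into $|z_i|^y\,d\log|z_i|$. Outside the unit circle the regulator replaces $y$ by $y-s$. Moreover $z_i=x_i\cdots x_p$ for $i\le p$, and $z_i=(x_{p+1}\cdots x_{i-1})^{-1}$ for $i>p+1$. The radial integrals therefore separate into
\[
\prod_i\int_0^1|x_i|^{D_i(s)}\,d\log|x_i|=\prod_iD_i(s)^{-1},
\]
where $D_i(s)$ is (\ref{D}) with $y$ replaced by $y-s$ in its second line. For large real $s$ all the terms are positive, so the interchange of sums and integrals is justified.

It remains to continue to $s=0$. For $i\le p$ we have $Q_i=\alpha'+l\bh$ with $|l|\le i$, and hence
\begin{equation}\label{inner}
D_i=2k_i+(i-|l|)y+(l^2-|l|)g+2|l|+2l\alpha'\bh\ \ge\ (1-|\alpha'|\bh)(1+k_i).
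\end{equation}
For $i>p$ put $t=n+1-i$. Then $Q_i=a+l_t\bh$, where $-l_t$ is the sum of the $t$ outermost signs, and
\begin{equation}\label{outer}
\tfrac12D_i=k_i-t+N_tg+l_ta\bh,\qquad N_t=\tfrac12(t+l_t^2).
\end{equation}
Here $N_t$ is a positive integer with $|l_t|\le N_t\le n^2$. By hypothesis, then, no $D_i$ vanishes.

On a compact set of $s$ avoiding the zeros of the $D_i(s)$, each $|D_i(s)|$ is bounded below by a positive multiple of $1+k_i$. By (\ref{chainbound}) the sum converges absolutely and uniformly there. It thus gives the meromorphic continuation of $c_n(s)$, and setting $s=0$ proves (\ref{main}).

\subsection{Evaluation of $c_1$}

As a check take $\alpha=\alpha'=\bh/2$ and $a=0$. Then (\ref{main}) reads
\begin{equation}
c_1=\pi\sum_{k\ge0}\Big(\frac{(g/2)_k}{k!}\Big)^2\Big[\frac1{k+1-g/2}+\frac1{k+g-1}\Big].
\end{equation}
The value found in \cite{kl} is $\pi\gamma(1-g/2)^2\gamma(g-1)$, with $\gamma(x)=\Gamma(x)/\Gamma(1-x)$. Both expressions equal $-\pi g/4+O(g^2)$ at small $g$, and both have residue $\pi$ at $g=1$.

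We also note that for $a=0$, $k_i=0$ and $l_t=\pm1$, the denominator (\ref{outer}) vanishes at $g=2t/(t+1)$. For $t=2n-1$ and $t=2n+1$ these values are the infrared thresholds $2-1/n$ and $(2n+1)/(n+1)$ of \cite{kl}.

\section{Convergence of the Perturbative Series}

\noindent{\bf Result II.} {\it Assume (\ref{range}) and (\ref{dio}). There is a constant $C$ such that $|c_n|\le C^n$ for all $n\ge1$. Thus (\ref{series}) converges for complex $\mu$ with $|\mu|r^y<1/C$. The structure functions of all descendants of $e^{ia\Phi}$ converge in the same disc.}
\medskip

Bounding each denominator separately by (\ref{dio}) would give a bound growing faster than exponentially. We use instead the following estimate, proved in Appendix B from the case $l=0$ of (\ref{dio}). Let $t$ run over $T$ consecutive integers, and let $h_t$ be real numbers with $h_{t+1}-h_t=\pm1$. Then for all real $\theta$ and all $0<\eta\le1/2$,
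\begin{equation}\label{small}
\prod_t\frac1{\max\big(\eta,\ \dist(\theta+\frac g2(t+h_t^2))\big)}\le\exp\Big(CT+16\sqrt T\log\frac1\eta\Big).
\end{equation}
The constant depends only on $c$ and $\tau$.

We also need an elementary inequality. If $0<d\le1/2$ and $|D|\ge2\max(d,|k-\kappa|)$, then
\begin{equation}\label{elem}
\frac1{|D|}\le\frac1{d\,(1+|k-\kappa|)} .
\end{equation}

\subsection{Exponential Fields}

Fix $\ep$ and $p$ in (\ref{main}). By (\ref{outer}), each outer denominator has the form $2(k_i-\kappa_i)$, with
\[
\dist(\kappa_i)=d_t\equiv\dist(N_tg+l_ta\bh).
\]
We apply (\ref{elem}) to the outer denominators and (\ref{inner}) to the inner ones. Then (\ref{chainbound}) gives
\begin{equation}\label{fixed}
\sum_k\frac{\|\xi_k\|^2}{|D_1\cdots D_n|}\le\Big(\frac K{1-|\alpha'|\bh}\Big)^n\ \prod_{t=1}^{n-p}\frac1{d_t}.
\end{equation}
Now
\[
N_tg+l_ta\bh=-\frac{a^2}2+\frac g2(t+h_t^2),\qquad h_t=l_t+a/\bh .
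\]
Since $N_t\le n^2$, condition (\ref{dio}) gives $d_t\ge\eta\equiv c\exp(-n^{2\tau})$. By (\ref{small}) the product in (\ref{fixed}) is at most $\exp(Cn+Cn^{1/2+2\tau})$, and $1/2+2\tau<1$. There are at most $(n+1)2^n$ choices of $p$ and $\ep$. This proves $|c_n|\le C^n$.

\subsection{Descendants}

Let $u=\prod J_{-m_i}|0\rangle$ and $u'=\prod J_{-m'_j}|0\rangle$, with levels $\ell$ and $\ell'$. Because $[J_m,Y_q(z)]=qz^mY_q(z)$, the insertion (\ref{desc}) replaces the outgoing vacuum by $u$ in the holomorphic factor of (\ref{factor}). That factor becomes
\[
\sum_kB_u(k)\prod_{i\le p}x_i^{k_i}\prod_{i>p}x_i^{k_i-\ell},\qquad B_u(k)=\langle u|Y_{q_{n+1}}\xi_k\rangle ,
\]
and (\ref{key}) gives $|B_u(k)|\le\|u\|\,\|\xi_k\|$. The antiholomorphic factor changes in the same way, with $u'$ and $\ell'$.

The calculation of Section 3.2 now yields (\ref{main}) with two changes. The numerator is $B_u(k)B_{u'}(k')$, where $k'_i=k_i$ for $i\le p$ and $k'_i-\ell'=k_i-\ell$ for $i>p$. In the outer denominators $k_i$ is replaced by $k_i-\ell$. This shifts each outer $\kappa_i$ by an integer and leaves $d_t$ unchanged. By the Cauchy--Schwarz inequality, the sum over $k$ is therefore bounded by $\|u\|\,\|u'\|$ times the right side of (\ref{fixed}). This completes the proof of Result II.

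\section{The Complete Short Distance Expansion}

We now relate the perturbative series to the correlator (\ref{GL}). The exponents that occur lie in the locally finite set
\begin{equation}
{\cal S}=\{ny+l^2g+2k:\ n,l,k=0,1,2,\dots\}.
\end{equation}

\medskip\noindent{\bf Result III.} {\it Assume (\ref{range}) and $\alpha+\alpha'\in\bh\mathbb Z$. Let $g$ be rational, or let it satisfy (\ref{dio}) with $a=0$. There are constants $\mu_0,C>0$, depending only on $g,\alpha,\alpha'$, with the following property. Put $R=(\mu_0/\mu)^{1/y}$. For all $L\ge R$ and $0<r<R$,
\begin{equation}\label{full}
G_L(r)=r^{-\alpha^2-\alpha'^2}\sum_{\nu\in\cal S}\ \sum_{0\le b\le\nu/y}A_{\nu,b}\Big(\frac rR\Big)^\nu\log^b\frac rR ,
\end{equation}
where the coefficients obey
\begin{equation}\label{coef}
\sum_{x\le\nu<x+1}|A_{\nu,b}|\le\frac C{b!}\qquad\text{for all }x\ge0 .
\end{equation}
If $g$ is irrational, then $A_{ny,0}=\mu_0^nc_n$, with $c_n$ the coefficient for $a=0$, and $A_{ny,b}=0$ for $b\ge1$. These statements also hold for every pointwise limit of $G_L$ along a sequence $L\to\infty$.}
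\medskip

By (\ref{coef}), the series (\ref{full}) converges absolutely. It also continues the correlator analytically to the whole logarithmic cover of $0<|r|<R$.

In the proof we rescale so that $R=1$ and $\mu=\mu_0\le1$.

\subsection{Separating the Outer Charges}

Let $\xi$ have level $k$, let $l$ be an integer, and put $\Delta=l^2g+2k$. We collect the effect of the charges outside radius $\rho$ in the non-negative quadratic form
\begin{multline}\label{E}
E_\rho(l,\xi)=\rho^\Delta\sum_{n\ge0}\frac{\mu^n}{n!}\sum_{\sum\ep_i=-l}\ \int_{\rho<|w_i|<L}\prod_id^2w_i\,|w_i|^{2gl\ep_i}\\
\times\prod_{i<j}|w_i-w_j|^{2g\ep_i\ep_j}\ \Big|\langle0|\prod_i\Gamma^+_{\ep_i\bh}(w_i)\,\xi\rangle\Big|^2 .
\end{multline}
In Appendix C we prove that
\begin{equation}\label{Ebound}
E_1(l,\xi)\le C\,Z_L\|\xi\|^2,
\end{equation}
uniformly in $l$, $k$, $L\ge1$ and $\mu\le1$.

Consider the configurations in (\ref{GL}) with $p$ charges in $|w|<r$ and $j$ charges in $r<|w|<1$. Put $n=p+j$ and order these charges as in (\ref{order}). By rotational invariance we may average over the angle of the source at radius $r$. We then use (\ref{chain}) with $m=n+1$, and integrate over the angles as in Section 3.2. For $0\le t\le j$ define
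\begin{equation}
Q_{p+1+t}=l_t\bh,\qquad s_t=2k_{p+1+t}+l_t^2g+ty .
\end{equation}
In this section $t$ counts outwards from the source, and the $l_t$ are integers. The result is
\begin{equation}\label{decomp}
r^{\alpha^2+\alpha'^2}G_L(r)=\sum_{p,j\ge0}(2\pi\mu)^n\,r^{py}\sum_{\ep\in\{\pm1\}^n}\sum_k\frac{E_1(l_j,\xi_k)}{Z_L\,D_1\cdots D_p}\;H(r).
\end{equation}
Here $H(r)$ is the integral of $\exp(-\sum_tu_ts_t)$ over the logarithmic gaps $u_0,\dots,u_j\ge0$ between successive radii from $r$ to $1$, so that $\sum u_t=\log(1/r)$. Every term in (\ref{decomp}) is non-negative.

The function $H$ is a convolution of exponentials in $\log(1/r)$. Inverting its Laplace transform gives
\begin{equation}\label{H}
H(r)=-\sum_\sigma\operatorname*{Res}_{s=\sigma}\frac{r^s}{\prod_{t=0}^j(s_t-s)} .
\end{equation}
Coinciding $s_t$ produce the logarithms.

\subsection{Bounding the Residues}

Fix $p$, $j$ and $\ep$. Let $\Sigma$ be the set of all values taken by the $s_t$ as $t$ and $k$ vary. It has at most $j+1$ points in any unit interval. The difference of two of its points is twice an integer plus $2Ng$, where
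\[
N=\tfrac12(l_t^2-t-l_{t'}^2+t')\in\mathbb Z,\qquad |N|\le N_*\equiv C(n+1)^2 .
\]
Distinct points of $\Sigma$ are therefore at least $4\eta$ apart. For irrational $g$ we take $\eta=\frac c2\exp(-N_*^\tau)$. For rational $g$ with denominator $v$ we take $\eta=1/(2v)$.

We compute the residue at $\sigma\in\Sigma$ on the circle $|s-\sigma|=2\eta\le1$. Put
\[
\kappa_t=\tfrac12(\re s-l_t^2g-ty),\qquad d_t=\max(\eta,\dist(\kappa_t)).
\]
On this circle $|s_t-s|\ge2\max(d_t,|k_{p+1+t}-\kappa_t|)$ for every $t$ and every $k$. Combining (\ref{elem}), (\ref{inner}), (\ref{Ebound}) and (\ref{chainbound}), we find
\begin{equation}\label{circle}
\sum_k\frac{E_1(l_j,\xi_k)}{Z_L\,D_1\cdots D_p\prod_t|s_t-s|}\le C^{n+1}\prod_{t=0}^j\frac1{d_t}.
\end{equation}
The product on the right is again at most $C^{n+1}$. For rational $g$ this follows from $d_t\ge1/(2v)$. For irrational $g$ we have
\[
-\kappa_t\equiv-\tfrac12(\re s+gj)+\tfrac g2\big((j-t)+l_t^2\big)\pmod 1 .
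\]
Thus (\ref{small}) applies with $j-t$ as the running index, and $\sqrt{j+1}\,\log(1/\eta)\le C(n+1)$.

Now expand $r^s=r^\sigma\sum_b(s-\sigma)^b(\log r)^b/b!$ in (\ref{H}). By (\ref{circle}), the contribution of $(p,j,\ep,\sigma)$ to the coefficient of $r^{py+\sigma}\log^br$ is at most $C(C\mu)^n/b!$, even with absolute values inside the sum over $k$. The pole at $\sigma$ has order at most $1+\sigma/y$, because $s_t\ge ty$. Hence $b\le\nu/y$.

For each $n$ there are at most $(n+1)^22^n$ choices of $(p,j,\ep,\sigma)$ with $py+\sigma$ in a given unit interval. If $\mu_0$ is small enough the sum over $n$ converges, which proves (\ref{coef}). The same estimate shows that the expanded form of (\ref{decomp}) converges absolutely for $r<1$. It may therefore be rearranged into (\ref{full}).

The bound (\ref{coef}) is uniform in $L$. Any sequence $L\to\infty$ thus has a subsequence along which every $A_{\nu,b}$ converges, and the tails of (\ref{full}) are uniformly small. So limits of $G_L$ on $0<r<R$ exist, and each of them satisfies (\ref{full}) and (\ref{coef}).

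\subsection{Recovering the Perturbative Series}

Let $g$ be irrational, and suppose that $py+s_t=n_0y$ for an integer $n_0\ge0$. Comparing the coefficients of $g$ and of $1$ gives
\[
l_t^2=p+t-n_0=-k_{p+1+t}.
\]
Hence $l_t=k_{p+1+t}=0$ and $p+t=n_0$. For given $p$ only one $t$ can contribute. The pole is therefore simple, and no logarithm appears.

At this pole the intermediate state is the neutral vacuum, and the residue factorises. Indeed $\xi_k=B(k_1,\dots,k_{n_0})\,\xi'$, where $\xi'$ is built on $|0\rangle$ from the remaining $j-t$ charges.

For $t'<t$, the denominators $s_{t'}-s_t$ are the outer denominators (\ref{D}) at order $n_0$ with $a=0$. By (\ref{main}), the inner factors sum to $\mu^{n_0}c_{n_0}$.

For $t'>t$, the denominators are $2k_{p+1+t'}+l_{t'}^2g+(t'-t)y$. These are the denominators obtained by radially ordering the charges in the unit disc when no sources are present. Together with $E_1(l_j,\xi')$, the outer factors therefore sum to $Z_L$. This cancels the normalisation in (\ref{decomp}).

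Thus $A_{n_0y,0}=\mu_0^{n_0}c_{n_0}$ for every $L$, and hence also in the limit. This completes the proof of Result III.

\section{Discussion}

For almost every $\bh^2<1$, the continued integrals of \cite{kl} sum to an analytic function of $\mu r^y$ near the origin. That function is an exact, volume independent part of the correlator. The rest of the correlator has the other exponents in $\cal S$, as the operator product picture of \cite{alz,gm} predicts, and it converges as well. Integrability was not used.

Three questions remain. The first is whether the radius of convergence is infinite, as expected in \cite{fflzz}. We have discarded the signs of the denominators in (\ref{main}), and cancellations among them may be needed.

The second is the repulsive regime, $1<\bh^2<2$. There the coefficients in the sum rule of Appendix A are no longer all positive, and our estimates do not apply.

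The third is whether an arithmetic condition is necessary. We have not shown that the series diverge when (\ref{dio}) fails badly. A natural first step would be to prove that the residues of (\ref{main}) are nonzero at a dense set of resonances.

\appendix

\section{A Sum Rule for Vertex Operators}

Here we prove (\ref{key}). Let $q^2<1$, and write $Y_q(z)=\sum_mY_{q,m}z^m$. The mode $Y_{q,m}$ raises the level by $m$, and $Y_{q,m}^\dagger=Y_{-q,-m}$.

Let $X(z,w)$ be the normal ordered product of $Y_{-q}(z)$ and $Y_q(w)$. Its matrix elements are Laurent polynomials, and $X(z,z)=1$. As formal series,
\begin{align}
(1-w/z)^{q^2-1}\,Y_{-q}(z)Y_q(w)&=\sum_{m\ge0}(w/z)^m\,X(z,w),\\
(z/w)(1-z/w)^{q^2-1}\,Y_q(w)Y_{-q}(z)&=\sum_{m<0}(w/z)^m\,X(z,w).
\end{align}
The sum of the right sides is $\sum_{m\in\mathbb Z}(w/z)^m$. We take the coefficient of $(w/z)^m$, and then the expectation value in a vector $\xi$ of fixed level. With $\omega_i=(1-q^2)_i/i!$, this gives
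\begin{equation}\label{rule}
\sum_{i\ge0}\omega_i\Big(\|Y_{q,m-i}\,\xi\|^2+\|Y_{q,m+1+i}^\dagger\,\xi\|^2\Big)=\|\xi\|^2 .
\end{equation}
Only finitely many terms are nonzero. The $\omega_i$ are positive and non-increasing, with $\omega_0=1$. This proves the first bound in (\ref{key}).

By Bernoulli's inequality, for $W\ge1$,
\[
\omega_W=(1-q^2)\prod_{i=2}^W\Big(1-\frac{q^2}i\Big)\ge(1-q^2)\prod_{i=2}^W\Big(1-\frac1i\Big)^{q^2}=(1-q^2)W^{-q^2}.
\]
Since $m$ in (\ref{rule}) is arbitrary, every set $I$ of $W$ consecutive levels satisfies
\begin{equation}
\sum_{k\in I}\|P_kY_q\xi\|^2\le\frac{W^{q^2}}{1-q^2}\,\|\xi\|^2 .
\end{equation}
The levels with $2^iM\le M+|k-\kappa|<2^{i+1}M$ lie in such a set with $W\le2^{i+2}M$. Summing over $i\ge0$ gives the second bound in (\ref{key}), with
\begin{equation}
K=\max_{q\in\{\bh,\alpha\}}\ \frac4{(1-q^2)(1-2^{q^2-1})}.
\end{equation}

\section{Counting Small Denominators}

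Here we prove (\ref{small}). Put $\phi_t=\theta+\frac g2(t+h_t^2)$. For an integer $W\ge1$ let
\[
\delta_W=\frac c{4W}\exp(-W^{3\tau}).
\]
We first show that among any $W$ consecutive values of $t$, at most $4\sqrt W$ satisfy $\dist(\phi_t)<\delta_W$.

Let $t_0$ be the first such value and let $t$ be a later one. Put $u=t-t_0$ and $v=h_t-h_{t_0}$. These are integers of the same parity, with $|v|\le u<W$, and
\begin{equation}\label{hit}
\dist\Big(g\,\frac{u+v^2}2+gh_{t_0}v\Big)=\dist(\phi_t-\phi_{t_0})<2\delta_W .
\end{equation}
If $v=0$, this contradicts (\ref{dio}) with $N=u/2$ and $l=0$. So $v\ne0$.

Let $(u',v')$ belong to another such value of $t$. We eliminate $h_{t_0}$ between the two relations (\ref{hit}). The integer
\[
N=v'\,\frac{u+v^2}2-v\,\frac{u'+v'^2}2
\]
satisfies $|N|\le W^3$ and $\dist(Ng)<4W\delta_W=c\exp(-W^{3\tau})$. By (\ref{dio}), $N=0$.

All the pairs $(u,v)$, including $(0,0)$, therefore lie on a single parabola $u=2\chi v-v^2$. On it $v$ determines $u$. The condition $0\le u<W$ reads $\chi^2-W<(v-\chi)^2\le\chi^2$, and it confines $|v-\chi|$ to an interval of length at most $\sqrt W$. There are at most $2\sqrt W+2\le4\sqrt W$ such integers $v$, as claimed.

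For $4^i\le T$, we cover the range of $t$ by at most $2T4^{-i}$ windows of length $4^i$. It follows that
\begin{equation}
\#\{t:\dist(\phi_t)<\delta_{4^i}\}\le8T2^{-i}.
\end{equation}
Let $I$ be the largest integer with $4^I\le T$, so that $8T2^{-I}\le16\sqrt T$. We sort the $t$ by the size of $\dist(\phi_t)$ relative to $\delta_1>\delta_4>\dots>\delta_{4^I}$. The logarithm of the left side of (\ref{small}) is then at most
\begin{equation}
T\log\frac1{\delta_1}+8T\sum_{i=0}^{I-1}2^{-i}\log\frac1{\delta_{4^{i+1}}}+16\sqrt T\log\frac1\eta .
\end{equation}
Finally $\log(1/\delta_{4^{i+1}})=2^{6\tau(i+1)}+O(i+1)$, and $6\tau<1$. The sum over $i$ is therefore bounded independently of $T$.

\section{A Bound on the Outer Charges}

Here we prove (\ref{Ebound}). We first obtain a bound that grows slowly with the level, and then remove the growth by means of (\ref{key}).

We use the sine-Gordon representation of the Coulomb gas \cite{fro}, in the following form. Let $g<1$, let $\Lambda$ be a bounded region, and average the constant mode of the real free field over one period $2\pi/\bh$. Then $\int_\Lambda{:}\cos\bh\Phi{:}$ has finite exponential moments. Let $f$ be a smooth real charge density on a circle, with total charge in $\bh\mathbb Z$. The grand partition function in the presence of $f$, with total neutrality imposed and the self-interaction of $f$ included, is
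\[
Z_\Lambda[f]=\Big\langle e^{i\Phi(f)}\exp\Big(2\mu\int_\Lambda{:}\cos\bh\Phi{:}\Big)\Big\rangle .
\]
Since $|e^{i\Phi(f)}|=1$, we have $Z_\Lambda[f]\le Z_\Lambda[0]$. The Coulomb gas weights are positive, so $Z_\Lambda[0]\le Z_L$ when $\Lambda$ lies in the disc of radius $L$.

Our first claim is that, for $\xi$ of level $k$ and all $\rho,\delta>0$,
\begin{equation}\label{gap}
e^{-\delta k}E_\rho(l,\xi)\le e^{\pi^2/(6\delta)}\,Z_L\|\xi\|^2 .
\end{equation}
By scaling we may take $\rho=1$, since the proof of (\ref{gap}) puts no restriction on $\mu>0$ or on $L$.

Let $v=e^{-\delta}$ and $V_m=\bh\sum_i\ep_iw_i^{-m}$. The covector in (\ref{E}) is $\langle0|\exp(-\sum_mV_mJ_m/m)$. The squared norm of its component at level $k$ is the coefficient of $v^k$ in $\exp(\sum_{m\le k}v^m|V_m|^2/m)$. Hence
\begin{align}
v^k\Big|\langle0|\prod_i\Gamma^+_{\ep_i\bh}(w_i)\,\xi\rangle\Big|^2&\le\|\xi\|^2\exp\Big(\sum_{m\le k}\frac{v^m}m|V_m|^2\Big)\nonumber\\
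&=\|\xi\|^2\ \mathbb E\exp\Big(2\re\sum_{m\le k}\sqrt{\frac{v^m}m}\,\zeta_mV_m\Big),\label{hs}
\end{align}
where the $\zeta_m$ are independent complex Gaussian variables with $\mathbb E|\zeta_m|^2=1$.

Place on the unit circle the charge
\[
f=\Big(l\bh-2\re\sum_{m\le k}\sqrt{mv^m}\,\zeta_me^{-im\vartheta}\Big)\frac{d\vartheta}{2\pi}.
\]
Its interaction with the outer charges is $\prod_i|w_i|^{2gl\ep_i}$ times the last exponential in (\ref{hs}). Its self-interaction is $\exp(-\sum_mv^m|\zeta_m|^2)$. With $\Lambda=\{1<|w|<L\}$ we obtain
\[
v^kE_1(l,\xi)\le\|\xi\|^2\ \mathbb E\Big[e^{\sum_mv^m|\zeta_m|^2}Z_\Lambda[f]\Big]\le\|\xi\|^2Z_L\prod_{m\ge1}\frac1{1-v^m}.
\]
The logarithm of the product is $\sum_{j\ge1}[j(e^{\delta j}-1)]^{-1}\le\pi^2/(6\delta)$. This proves (\ref{gap}).

Next we split (\ref{E}) according to whether the annulus $\rho<|w|<\rho e^\delta$ is empty. If it is not, we integrate over the angle of the innermost charge. Parseval's identity gives
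\begin{multline}\label{duh}
E_\rho(l,\xi)\le e^{-\delta\Delta}E_{\rho e^\delta}(l,\xi)\\
+2\pi\mu\sum_{\ep=\pm1}\sum_{k'\ge0}\int_0^\delta du\,(\rho e^u)^ye^{-u\Delta}\,E_{\rho e^u}(l+\ep,P_{k'}Y_{\ep\bh}\xi).
\end{multline}
This is an equality if $\rho e^\delta\le L$.

For $i\ge0$ set
\[
M_i=\frac{2y(i+1)}{1-g},\qquad\rho_0=1,\qquad\rho_{i+1}=\rho_ie^{1/M_i}.
\]
Then $\rho_{i+1}^y\le(e(i+1))^{(1-g)/2}$. Let $X_i$ be the supremum of $(M_i+k)E_\rho(l,\xi)/Z_L$ over $1\le\rho\le\rho_i$, all $l$ and $k$, and all unit vectors $\xi$ of level $k$.

Multiply (\ref{duh}) by $(M_i+k)/Z_L$, take $\delta=1/M_i$, and use $\Delta\ge2k$. In the first term $(M_i+k)e^{-2\delta k}\le M_ie^{-\delta k}$, so by (\ref{gap}) this term is at most $e^{3M_i}$. In the second term $(M_i+k)\int_0^\delta e^{-2uk}du\le2$, and the sum over $k'$ is bounded by (\ref{key}) with $M=M_{i+1}$. For $\mu\le1$ we find
\begin{equation}\label{rec}
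X_i\le e^{3M_i}+8\pi K\rho_{i+1}^yM_{i+1}^{g-1}X_{i+1}\le e^{3M_i}+C(i+1)^{-(1-g)/2}X_{i+1}.
\end{equation}

To iterate this without assuming that the $X_i$ are finite, we truncate (\ref{E}) at $n$ charges. The last term of (\ref{rec}) is then truncated at $n-1$ charges, so the iteration ends. For every truncation, and hence for the full sum,
\begin{equation}
X_0\le\sum_{i\ge0}\frac{C^i\,e^{3M_i}}{(i!)^{(1-g)/2}}<\infty ,
\end{equation}
because $M_i$ is linear in $i$. This proves (\ref{Ebound}).

\section{Analytic Continuation in the Exponents}

Regard the exponents of all the factors in $F_\ep(w;1)$ as independent complex variables, denoted collectively by $x$. Let $x_0$ be their physical value. The unregulated integral is then a Koba--Nielsen integral, which converges on a nonempty open set of $x$ and continues meromorphically \cite{bvz}. We show that, under the hypothesis of Result I, this continuation is regular at $x_0$ and reproduces $c_n$.

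Let $I(x,s)$ be the integral with the regulator of (\ref{cn}). We restrict $x$ to the convex region in which all collisions of charges with each other or with a source are absolutely integrable. This region contains the domain of convergence of the unregulated integral. It also contains $x_0$. Indeed, a cluster of $j\ge2$ charges with net sign $l$ has scaling exponent $2(j-1)+(l^2-j)g>0$. A cluster of $j\ge1$ charges at a source of charge $q$ has exponent $jy+l^2g+2lq\bh$, which is positive as in (\ref{inner}).

Compactify the configuration space in the standard way, so that each cluster corresponds to a component of a normal crossing divisor, and use a partition of unity. Locally the space is a product of one factor for the charges near infinity and one for the remaining charges. For the former the regulator is a pure power. For the latter it is bounded and independent of the coordinates of the first factor.

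Singularities in $(x,s)$ can therefore come only from integrals $\int d^2\zeta\,|\zeta|^{e-2}\psi(\zeta)$ with smooth $\psi$, where $\zeta=0$ is a divisor on which $t$ charges go to infinity. The exponent $e$ is an affine function of $(x,s)$, and the poles lie at $e=-2k$, $k=0,1,\dots$. At $x_0$,
\[
e=Q^2-a^2-t(y-s),
\]
where $Q$ is the total charge left behind. So at $s=0$ the quantity $e+2k$ is one of the denominators (\ref{outer}), and it is nonzero.

Thus $I$ is jointly meromorphic and is holomorphic near $(x_0,0)$. Continuing in $x$ at $s=0$ and continuing in $s$ at $x=x_0$ give the same value. The insertion (\ref{desc}) changes the powers of $\zeta$ and $\bar\zeta$ only by integers, so the same argument covers the descendants.

\end{document}
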